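\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\cpk}{{\mathbb{CP}}^2}
\newcommand{\cpkk}{\overline{\mathbb{CP}}{}^2}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\DeclareMathOperator{\PD}{PD}

\begin{document}

\title[Exotic nonorientable four-manifolds]{Irreducible exotic nonorientable
four-manifolds with virtually cyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed nonorientable four-manifold with virtually cyclic
fundamental group can carry infinitely many irreducible smooth structures. The
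orientation double covers of our examples have fundamental group
$\Z\times\Z/2\Z$, and their real Seiberg-Witten invariants are nontrivial for
both orientations. The main tool is a sum along a circle which leaves these
invariants intact, but collapses the fundamental group of a surgered surface
bundle.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Exotic four-manifolds with small nontrivial fundamental group are often found as
quotients of exotic manifolds by free involutions. Levine--Lidman--Piccirillo
\cite{LLP}, Stipsicz--Szab\'o \cite{SSz} and Baykur--Stipsicz--Szab\'o
\cite{BSSz} obtained definite examples in this way, using involutions that
preserve orientation. To reach nonorientable manifolds one needs involutions that
reverse it, and then the gauge theoretic invariants of the cover must be nonzero
for \emph{both} orientations. The usual means of keeping the fundamental group
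small, such as blow-ups and elliptic surface summands, are no longer available:
they bring in spheres of negative square, and these kill the invariants of the
opposite orientation.

The classical nonorientable examples of Cappell--Shaneson \cite{CS} and Kreck
\cite{Kreck} are detected by invariants with finitely many values. Torres
\cite{Torres} proposed candidates for infinite families. Building on the work of
Davis--Hayden--Huang--Ruberman--Sunukjian \cite{DHHRS}, Baykur \cite{Baykur}
found, for each $n$, a closed nonorientable aspherical four-manifold with at least
$n$ smooth structures. He asked whether a single closed nonorientable
four-manifold can have infinitely many \cite[Question~7]{Baykur}. We show that it
can, and that this already happens for a fundamental group containing $\Z$ with
index four.

Let $D_\infty=\Z/2\Z*\Z/2\Z$. We call a smooth four-manifold \emph{irreducible} if
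each of its smooth connected sum decompositions has a summand homeomorphic to
$S^4$.

\begin{thm}\label{thm:main}
For every integer $h\geq 8$ there is a closed nonorientable four-manifold with
fundamental group $\Z/2\Z\times D_\infty$ and Euler characteristic $8h-4$ which
admits infinitely many irreducible smooth structures, with pairwise
non-diffeomorphic orientation double covers.
\end{thm}

The covers have a property which reflects the nonvanishing for both orientations.

\begin{cor}\label{cor:main}
There is an infinite family of homeomorphic closed oriented smooth four-manifolds
$\widehat X(k)$ with fundamental group $\Z\times\Z/2\Z$, carrying topologically
conjugate smooth, free, orientation-reversing involutions, with the following
property. For every $m\geq 0$, each of the families $\widehat X(k)\# m\cpkk$ and
$\widehat X(k)\# m\cpk$ contains infinitely many diffeomorphism types.
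\end{cor}

\begin{proof}
Take the orientation double covers of the manifolds constructed for
Theorem~\ref{thm:main}, with their deck transformations. The fundamental group is
computed in Proposition~\ref{prop:piX}, and a homeomorphism of the quotients lifts
to a conjugacy. The claim about $\cpkk$ follows from
Proposition~\ref{prop:delta}. Since $\widehat X(k)$ has an orientation-reversing
diffeomorphism, $\widehat X(k)\# m\cpk$ is $\widehat X(k)\# m\cpkk$ with the
opposite orientation.
\end{proof}

In Section~\ref{sec:construction} we use Luttinger surgeries on a twisted product
of surfaces, in the spirit of \cite{FPS}, to build a manifold $Y$ with a double
cover that is real symplectic for both orientations. We arrange that a single
relation $\gamma^4=1$ collapses $\pi_1(Y)$ to $\Z/2\Z$. This relation is then
imposed by summing $Y$ along $\gamma$ with a nonorientable manifold covered by
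$S^1\times S^3$. Section~\ref{sec:infinite} produces the infinite family by knot
surgery. In Section~\ref{sec:SW} we distinguish its members with the real, or
$\mathrm{Pin}^-(2)$, Seiberg-Witten invariants of Tian--Wang \cite{TW} and
Nakamura \cite{Nak1,Nak2}, in the integer-valued form due to Miyazawa \cite{Miy}
and Baraglia \cite{Bar}. The idea that a torsion relation can collapse a group
while the real invariant is simply multiplied comes from Miyazawa's exotic
projective planes \cite{Miy}. Finite fundamental groups remain out of our reach;
see Section~\ref{sec:final}.

\section{Construction of a nonorientable example}
\label{sec:construction}

We begin with the fiber. Double a one-holed torus along its boundary, remove a
disk invariant under the reflection, and glue in a one-holed torus $P$ over which
the reflection extends. This gives a closed genus-3 surface
\[
F=S_+\cup S_-\cup P
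\]
with an orientation-reversing involution $c$ that preserves $P$ and exchanges the
one-holed tori $S_\pm$. Fix a point $p$ in the interior of the arc $S_+\cap S_-$,
so that $c(p)=p$. Fix also a one-holed torus $P'$ in the interior of $S_-$.

Choose standard generators $x,y$ of $\pi_1(S_+,p)$, and Dehn twists supported in
the interior of $S_+$ which act by $t_x\colon(x,y)\mapsto(x,yx)$ and
$t_y\colon(x,y)\mapsto(xy^{-1},y)$. For $\psi=t_xt_y$ we have $\psi(x)=y^{-1}$ and
$\psi(y)=yx$, hence
\begin{equation}\label{eq:psi}
\psi^2(y)=yxy^{-1}.
\end{equation}
Let $\alpha\subset S_+$ be a nonseparating simple closed curve in the free
homotopy class of $xy^{-1}$. Let $z_2,\dots,z_7$ be nonseparating simple closed
curves which normally generate $\pi_1(F)$, two in each of $S_+$, $S_-$ and $P$.

Fix $h\geq 8$. For $1\leq i\leq h$ we choose a one-holed torus $P_i\subset F$ and a
product $\psi_i$ of Dehn twists along curves in $F\setminus P_i$, as follows.
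\begin{itemize}
\item $P_1=P$ and $\psi_1=\psi$.
\item For $2\leq i\leq 7$, put $P_i=P'$ if $z_i\subset P$ and $P_i=P$ otherwise.
Both $\alpha$ and $z_i$ are nonseparating in $F\setminus P_i$, and we take
$\psi_i$ with $\psi_i(\alpha)=z_i$.
\item For $i\geq 8$, put $P_i=P$ and $\psi_i=\mathrm{id}$.
\end{itemize}

The base will be $B=\mathbb{RP}^2\#\Sigma_h$. It is the union of a M\"obius band
and an orientable surface $B^\circ$. The latter contains disjoint one-holed tori
$H_1,\dots,H_h$, each with a pair of simple closed curves $a_i,b_i$ meeting once.
Let $\widetilde B$ be the orientation double cover of $B$, with deck
transformation $j$, and set
\[
Y_0=(F\times\widetilde B)/\tau,\qquad \tau=c\times j.
\]
The involution $\tau$ is free and preserves orientation. Thus $Y_0$ is an oriented
$F$-bundle over $B$, with monodromy $c$ along the core of the M\"obius band. A
choice of lift of $B^\circ$ identifies the part over $B^\circ$ with
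$F\times B^\circ$. Choose area forms with $c^*\omega_F=-\omega_F$ and
$j^*\omega_B=-\omega_B$. Then
\[
\omega_\pm=\omega_B\pm\omega_F
\]
are symplectic forms on $F\times\widetilde B$ which induce opposite orientations
and satisfy $\tau^*\omega_\pm=-\omega_\pm$.

A product of two circles in $F\times B^\circ$ is Lagrangian for both forms, and
its Lagrangian framing is the product framing in both cases. We perform two rounds
of Luttinger surgery \cite{ADK} on disjoint tori of this kind.

\begin{enumerate}
\item For each Dehn twist $t_\zeta^{\pm1}$ in the factorization of $\psi_i$, take
a new parallel copy $a$ of $a_i$ and do surgery on $\zeta\times a$ in the
direction of $\zeta$. This inserts a Dehn twist in the monodromy across $a$. With
suitable signs and ordering, the result is an $F$-bundle $Y_1\to B$ with monodromy
$\psi_i$ along $b_i$. The products $P_i\times H_i$ are untouched.
\item Let $u_i,u_i'\subset P_i$ be disjoint parallel nonseparating curves, and let
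$v_i\subset P_i$ be a curve meeting each of them once. Do $+1$ surgery on
$u_i\times a_i$ in the direction of $a_i$, and on $u_i'\times b_i$ in the
direction of $b_i$.
\end{enumerate}
Call the result $Y$. Choose curves $w,w'\subset S_+$ meeting once. The tori
\[
T=w\times a_8,\qquad D=w'\times b_8
\]
miss all the surgeries, and meet each other in one point.

The class $w_1(B)$ induces a class $\ell\in H^1(Y;\Z/2\Z)$. We write
$\widetilde Y$ for the associated double cover, and again $\tau$ for its deck
transformation. A symplectic form $\omega$ on such a cover is called \emph{real}
if $\tau^*\omega=-\omega$.

\begin{lem}\label{lem:Y}
We have $\chi(Y)=8h-4$ and $\sigma(Y)=0$. The manifold $\widetilde Y$ carries real
symplectic forms $\omega_+$ and $\omega_-$ which induce opposite orientations, and
for which the lifts of $T$ and $D$ are Lagrangian.
\end{lem}

\begin{proof}
Torus surgeries preserve $\chi$ and $\sigma$, and $\chi(F)\chi(B)=-4(1-2h)$. The
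signature of $Y_0$ vanishes because $Y_0$ is covered by a product. For each of
$\omega_\pm$, carry out the Luttinger surgeries in the chosen lift of
$F\times B^\circ$, and transport the resulting form to the other lift by
$-\tau^*$. The forms change only near the surgery tori.
\end{proof}

Let $\bar\gamma$ be a loop in $B$ which runs once around the M\"obius band and
then once parallel to $b_1$. We choose it to meet the curves $a_i,b_i$ only in one
point of $a_1$. The monodromy along $\bar\gamma$ fixes $p$, so $p$ sweeps out a
loop $\gamma$ over $\bar\gamma$. After a perturbation $\gamma$ is embedded. It
misses the surgery regions, $T$ and $D$, and $\ell$ is nonzero on it.

\begin{prop}\label{prop:collapse}
The group $G=\pi_1(Y\setminus\nu T)/\nc{\gamma^4}$ has order two.
\end{prop}

\begin{proof}
Let $\Lambda\subset Y_1$ be the union of $T$ and the tori of the second round.
Then $G$ is a quotient of $\pi_1(Y_1\setminus\Lambda)$. The set
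$U=B\setminus\bigcup(a_i\cup b_i)$ is connected, and the fibers over $U$ miss
$\Lambda$.

The subbundle over $\bar\gamma$ with fiber $F\setminus P$ misses $\Lambda$, since
$u_1\subset P$. Conjugation by $\gamma$ therefore acts on the image of
$\pi_1(F\setminus P,p)$ through the monodromy, which is $c\psi$ up to the order of
the factors and inversion. The maps $\psi$ and $c\psi c$ are supported in $S_+$
and $S_-$, so
\[
(c\psi)^4=(\psi c)^4=\psi^2\,(c\psi c)^2 ,
\]
and this acts on $\pi_1(S_+,p)$ as $\psi^2$. Since $\gamma^4=1$ in $G$,
Equation~\eqref{eq:psi} gives $y=yxy^{-1}$, that is, $x=y$. So $\alpha$ is trivial
in $G$.

For $2\leq i\leq 7$, transport $\alpha$ once around a parallel copy of $b_i$. The
curve stays outside $P_i$, so it sweeps out an annulus in $Y_1\setminus\Lambda$
from $\alpha$ to $\psi_i(\alpha)=z_i$. Hence all the $z_i$ are trivial in $G$. It
follows that the fundamental group of every fiber over $U$ maps trivially to $G$.

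Next we consider meridians. Let $a_i'$ and $b_i'$ be parallel copies of $a_i$ and
$b_i$. The tori $v_i\times b_i'$, $v_i\times a_i'$ and $D$ each meet $\Lambda$ in
exactly one point, which lies on $u_i\times a_i$, $u_i'\times b_i$ and $T$
respectively. Thus the meridian of each component of $\Lambda$ is conjugate to a
commutator, one of whose entries is conjugate to a loop in a fiber over $U$. (For
$D$, first replace $b_8$ by $b_8'$.) All the meridians are therefore trivial in
$G$.

We conclude that $\pi_1(Y_1\setminus\Lambda)\to G$ factors through $\pi_1(Y_1)$,
and then through $\pi_1(B)$. The surgeries of the second round equate push-offs of
$a_i$ and $b_i$ with meridians or their inverses, so $a_i$ and $b_i$ die as well.
Thus $G$ is a quotient of $\pi_1(\mathbb{RP}^2)$. Finally, $\ell$ defines a
surjection $G\to\Z/2\Z$.
\end{proof}

It remains to impose the relation $\gamma^4=1$. View $S^3$ as the unit
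quaternions, and let $L=\langle\mathbf i\rangle\backslash S^3$, a lens space with
fundamental group $\Z/4\Z$. Left multiplication by $\mathbf j$ induces a free,
orientation-preserving involution $\beta$ of $L$. Put
\[
N=(S^1\times L)/\bigl((z,q)\sim(\bar z,\beta(q))\bigr).
\]
This is a closed nonorientable manifold with $\chi(N)=0$. It is a union of two
twisted $I$-bundles over $Q_8\backslash S^3$, where $Q_8$ is the quaternion group,
so $\pi_1(N)=Q_8*_{\Z/4\Z}Q_8$. Fix a product neighborhood $L\times I\subset N$ of
$\{\sqrt{-1}\}\times L$, and an embedded loop $\gamma_N$ in its interior which
generates $\pi_1(L)$.

Remove tubular neighborhoods $S^1\times D^3$ of $\gamma_N$ and $\gamma$, and glue
the two boundaries by a diffeomorphism matching the loops. We denote this
\emph{circle sum} by
\[
X=N\#_\gamma Y .
\]

\begin{prop}\label{prop:piX}
The manifold $X$ is nonorientable, with $\chi(X)=8h-4$ and
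$\pi_1(X)\cong\Z/2\Z\times D_\infty$. Its orientation double cover $\widehat X$
has fundamental group $\Z\times\Z/2\Z$, and is the circle sum of $S^1\times L$
with $Y$ and with $\overline Y$ along the two lifts of $\gamma_N$.
\end{prop}

\begin{proof}
Removing a loop does not change the fundamental group. So $\pi_1(X)$ is the
pushout of $\pi_1(N)$ and $\pi_1(Y)$ over $\gamma_N=\gamma$. Since $\gamma_N^4=1$,
Proposition~\ref{prop:collapse} lets us replace $\pi_1(Y)$ by the group $\Z/2\Z$
generated by $\gamma$. Therefore
\[
\pi_1(X)=\pi_1(N)/\nc{\gamma_N^2}
=(\Z/2\Z)^2*_{\Z/2\Z}(\Z/2\Z)^2=\Z/2\Z\times D_\infty .
\]
The orientation-preserving subgroup is the image of $\pi_1(S^1\times L)$, which is
$\Z\times\Z/2\Z$. The deck transformation of $\widehat X$ reverses orientation and
exchanges the two copies of $Y$, so these copies are oppositely oriented. The
Euler characteristic is additive under circle sums.
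\end{proof}

\section{Infinitely many examples}
\label{sec:infinite}

Let $K\subset S^3$ be a fibered knot of genus $g\geq 1$, with exterior $E_K$ and
meridian $\mu$. Let $Y_K$ be the result of Fintushel--Stern knot surgery \cite{FS}
on $T$. That is, we replace $\nu T$ by $V=S^1\times E_K$, matching
$S^1\times\mu$ with the product push-off of $T$, and the longitude of $K$ with the
meridian of $T$. The class $\ell$ extends by zero over $V$.

\begin{defn}
We set $X_K=N\#_\gamma Y_K$, using the same gluing as for $X$.
\end{defn}

For a manifold $Z$ with a class $\ell\in H^1(Z;\Z/2\Z)$, let $\Z_\ell$ and
$\R_\ell$ be the associated local systems. Thus $H^*(Z;\R_\ell)$ is the
$(-1)$-eigenspace of $\tau$ in the real cohomology of the double cover. We denote
its Betti numbers by $b_i^\ell$. If $Z$ is closed, oriented and four-dimensional,
$b_\pm^\ell$ are the dimensions of maximal definite subspaces in degree two. When
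$\ell\neq0$ and $b_1^\ell=0$, the multiplicativity of $\chi$ and $\sigma$ under
covers gives
\begin{equation}\label{eq:bplus}
b_\pm^\ell(Z)=\tfrac12\bigl(\chi(Z)\pm\sigma(Z)\bigr).
\end{equation}

\begin{lem}\label{lem:YK}
The group $\pi_1(Y_K)/\nc{\gamma^4}$ has order two, and
Proposition~\ref{prop:piX} holds for $X_K$ with $Y_K$ in place of $Y$. Moreover
$b_1^\ell(Y_K)=0$ and $b_\pm^\ell(Y_K)=4h-2$.
\end{lem}

\begin{proof}
As $\ell$ vanishes on $\partial V$, the group $\pi_1(\partial V)$ maps trivially
to $G$. It normally generates $\pi_1(V)$, and the first sentence follows. Attaching
a 2-cell to $Y_K$ along $\gamma^4$ does not change $H_1(\,\cdot\,;\R_\ell)$,
because $1+\gamma+\gamma^2+\gamma^3$ acts on $\R_\ell$ as zero. The resulting
complex has finite fundamental group, so $b_1^\ell(Y_K)=0$. Now apply
Equation~\eqref{eq:bplus}.
\end{proof}

Puncture $D$ at $D\cap T$ and cap it off with a fiber surface of $K$. This gives a
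closed surface in $Y_K$ which misses $\gamma$, and which has two lifts
$D_1,D_2\subset\widetilde Y_K$. Let $V_1,V_2$ be the corresponding lifts of $V$.

\begin{lem}\label{lem:forms}
The manifold $\widetilde Y_K$ carries real symplectic forms $\Omega_1,\Omega_2$
inducing its orientation, and a real symplectic form $\Omega_-$ inducing the
opposite one. Outside $V_1\cup V_2$, the forms $\Omega_1$ and $\Omega_2$ are
joined by a path of real symplectic forms. Furthermore
\[
\bigl|\langle c_1(\Omega_1)-c_1(\Omega_2),[D_i]\rangle\bigr|=4g,\qquad i=1,2.
\]
\end{lem}

\begin{proof}
Work in the chosen lift of $F\times H_8$. Add an exact form supported near $T$ to
a Thom form of $D$, so as to get a closed form $\eta_0$ which restricts to an area
form on $T$. Put $\eta=\eta_0-\tau^*\eta_0$. For small $\epsilon>0$, the forms
$\omega_\pm+t\eta$ with $|t|\leq\epsilon$ are real and symplectic. When $t\neq0$
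both lifts of $T$ are symplectic, with orientations depending on the sign of $t$.

Let $M_K$ be the zero surgery on $K$. Let $\theta$ be a closed 1-form defining its
fibration and positive on $\mu$, and let $\kappa$ be a closed 2-form positive on
the fibers. The four forms $\pm ds\wedge\theta\pm\kappa$ on $S^1\times M_K$ are
symplectic, and make $S^1\times\mu$ symplectic. They realize every combination of
orientations of the torus and of the ambient manifold. Knot surgery is the fiber
sum with $S^1\times M_K$ along this torus. So, after scaling, Gompf's theorem
\cite{Gompf} applies to each of
\[
\omega_++\epsilon\eta,\qquad \omega_+-\epsilon\eta,\qquad \omega_-+\epsilon\eta,
\]
with the same smooth gluing in all three cases. We perform the sum along one lift
of $T$, and transport it to the other by $-\tau^*$. This gives $\Omega_1$,
$\Omega_2$ and $\Omega_-$. Outside $V_1\cup V_2$ the required path is
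$\omega_++t\eta$.

For either of $\Omega_1,\Omega_2$, orient $D_i$ so that it meets the
symplectically oriented torus positively. The first Chern class vanishes on the
lifts of $D$, which are Lagrangian tori for $\omega_+$. It takes the value $2-2g$
on the closed fiber of $M_K$. By the formula for the canonical class of a sum along
tori, its value on $D_i$ is $0+(2-2g)-2=-2g$. The forms $\Omega_1$ and $\Omega_2$
orient the torus oppositely, and hence orient $D_i$ oppositely. The last claim
follows.
\end{proof}

\begin{prop}\label{prop:homeo}
The manifolds $X_K$ fall into finitely many homeomorphism types.
\end{prop}

\begin{proof}
Consider $W_K=(L\times I)\#_\gamma Y_K\subset X_K$ and
$W=(L\times I)\#_\gamma Y\subset X$. They have the same complement, and both have
fundamental group $\Z/2\Z$, detected by $\ell$. The standard degree one map from
$E_K$ to the solid torus is a diffeomorphism on the boundary and an integral
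homology equivalence. It gives a map $f_K\colon W_K\to W$ which is the identity
outside $V$. Since $V$ lifts to the universal cover, the Mayer--Vietoris sequence
shows that $f_K$ induces a homology equivalence of universal covers. So $f_K$ is a
homotopy equivalence rel boundary. It is simple because $\mathrm{Wh}(\Z/2\Z)=0$.

For finite fundamental groups, the topological $s$-cobordism theorem and the
surgery exact sequence hold in dimension four \cite[Theorems~7.1A and~11.3A]{FQ}.
We have $L_5(\Z[\Z/2\Z])=0$ \cite[Theorem~13A.1]{Wall}. The normal invariants of
$W$ rel boundary are classified by the signature difference together with a class
in the finite group $H^2(W,\partial W;\Z/2\Z)$. The signature difference vanishes
for a homotopy equivalence, so the structure set of $W$ rel boundary is finite.
Hence the $W_K$ fall into finitely many homeomorphism types rel boundary, and these
homeomorphisms extend by the identity to the $X_K$.
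\end{proof}

\section{Seiberg-Witten invariant computations}
\label{sec:SW}

We recall the invariants in the form we need; see \cite{TW,Nak1,Miy,Bar}. Let $Z$
be a closed, connected, oriented four-manifold, and let
$0\neq\ell\in H^1(Z;\Z/2\Z)$ satisfy $b_1^\ell=0$. Give the double cover
$\widetilde Z$ a $\tau$-invariant metric. A \emph{real spin$^c$ structure} $\s$ is
a spin$^c$ structure on $\widetilde Z$, together with an antilinear isometric
involution $I$ of the spinor bundles which covers $\tau$ and is compatible with
Clifford multiplication. We have $\tau^*c_1(\s)=-c_1(\s)$. When real spin$^c$
structures exist, their isomorphism classes form a torsor over $H^2(Z;\Z_\ell)$.

We consider the Seiberg-Witten equations for $I$-invariant pairs $(A,\phi)$,
perturbed by anti-invariant self-dual forms. These equations descend to $Z$, where
they are the $\mathrm{Pin}^-(2)$-monopole equations. The gauge group consists of
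the maps $u\colon\widetilde Z\to S^1$ with $u\circ\tau=\bar u$. Since $b_1^\ell=0$,
it equals $\{\pm1\}\times\mathcal G_0$, where
\[
\mathcal G_0=\{e^{if}\mid f\circ\tau=-f\}.
\]
The group $\mathcal G_0$ is contractible and acts freely. Let $\mathcal M(Z,\s)$
be the space of solutions modulo $\mathcal G_0$. It is compact, of expected
dimension
\[
d(\s)=\tfrac18\bigl(c_1(\s)^2-\sigma(\widetilde Z)\bigr)-b_+^\ell .
\]
The first term is the real index of the Dirac operator on $I$-invariant spinors.

Suppose that $d(\s)=0$ and $b_+^\ell\geq2$. For a generic perturbation,
$\mathcal M(Z,\s)$ is a finite set of regular irreducible solutions. The
configuration space modulo $\mathcal G_0$ is contractible, so the determinant line
bundle is trivial, and the solutions get signs up to one overall choice. Their
signed count $\deg(Z,\s)$ is, up to sign, independent of the metric and the
perturbation.

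The next lemma is the real version of Taubes' theorem; compare \cite{TW,Nak2}.

\begin{lem}\label{lem:taubes}
Suppose that $b_1^\ell=0$, that $b_+^\ell\geq 2$ is even, and that $\widetilde Z$
has a real symplectic form $\omega$ inducing its orientation. Then the canonical
spin$^c$ structure $\s_\omega$ is real, $d(\s_\omega)=0$, and
$|\deg(Z,\s_\omega)|=2$.
\end{lem}

\begin{proof}
Choose a compatible almost complex structure for which $\tau$ is antiholomorphic.
The spinors are the forms of type $(0,*)$, and $I$ is pull-back by $\tau$ followed
by conjugation. By Equation~\eqref{eq:bplus} the index of the Dirac operator is
$\frac14(\chi+\sigma)(\widetilde Z)=b_+^\ell$, so $d(\s_\omega)=0$.

Taubes \cite{Taubes} showed that after perturbing by a large multiple of $\omega$,
the ordinary equations on $\widetilde Z$ have exactly one solution up to gauge. It
is nondegenerate, and consists of the canonical connection and a constant multiple
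of $1\in\Lambda^{0,0}$. Both the perturbation and this solution $(A,\phi)$ are
$I$-invariant. An isomorphism commuting with $I$ restricts to an isomorphism of
the invariant parts, so $(A,\phi)$ is a regular real solution. If a gauge
transformation $u$ takes it to another real solution, then
$\overline{u\circ\tau}$ does the same, and irreducibility gives
$u\circ\tau=\bar u$. Hence $\mathcal M(Z,\s_\omega)=\{(A,\phi),(A,-\phi)\}$.

The gauge transformation $-1$ exchanges these two points. Its effect on the
orientation of the determinant line can be read off at a reducible configuration,
where it is $-1$ raised to the index of the Dirac operator. This index is even, so
the two points have the same sign.
\end{proof}

We now turn to $S^1\times L$, with the class $\ell$ pulled back from the nonzero
class of $L$. The double cover $S^1\times\mathbb{RP}^3$ has the same real
cohomology as $S^1\times L$, so
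\begin{equation}\label{eq:acyclic}
H^*(S^1\times L;\R_\ell)=0.
\end{equation}
Trivialize the spinor bundle of $S^1\times S^3$ by a left-invariant framing, and
divide by $(z,q,v)\sim(z,-q,-v)$. This is the spinor bundle of a spin structure on
$S^1\times\mathbb{RP}^3$. The map $(z,q,v)\mapsto(z,\mathbf iq,v)$ is a lift of
$\tau$ with square $-1$. Its composition with the quaternionic structure on spinors
is an antilinear involution. We obtain a real spin$^c$ structure $\s_0$, for which
the spin connection is $I$-invariant.

\begin{prop}\label{prop:gluing}
For $i=1,2$, let $(Z_i,\ell,\s_i)$ satisfy $b_1^\ell=0$, $b_+^\ell\geq2$ and
$d(\s_i)=0$. Let $Z$ be the circle sum of $S^1\times L$ with $Z_1$ and $Z_2$ along
loops on which $\ell$ is nonzero. Then $\s_0,\s_1,\s_2$ glue to a real spin$^c$
structure $\s$ on $Z$. We have $b_1^\ell(Z)=0$, $b_+^\ell(Z)\geq 2$, $d(\s)=0$, and
\[
|\deg(Z,\s)|=|\deg(Z_1,\s_1)|\cdot|\deg(Z_2,\s_2)|.
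\]
\end{prop}

\begin{proof}
Each neck has cross-section $C=S^1\times S^2$, with $\ell$ nonzero on the circle.
By the K\"unneth formula,
\begin{equation}\label{eq:neck}
H^*(C;\R_\ell)=0,\qquad H^2(C;\Z_\ell)=0.
\end{equation}
By the second equality, the real spin$^c$ structures agree on the necks, so they
can be glued. By the first, together with Equation~\eqref{eq:acyclic},
$H^*(Z;\R_\ell)$ is the direct sum of the $H^*(Z_i;\R_\ell)$. This gives the claims
about Betti numbers.

Give $C$ a product metric with round $S^2$. The scalar curvature is positive and
$c_1$ vanishes on the double cover of $C$. So every solution of the unperturbed
three-dimensional equations is a flat connection with zero spinor, and its Dirac
operator is invertible. By Equation~\eqref{eq:neck}, these solutions form a single
free $\mathcal G_0$-orbit, and the Hessian of the Chern--Simons--Dirac functional
is nondegenerate there. The functional is single-valued and has only this critical
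point. Consequently every finite energy solution on $\R\times C$ is constant, and
no breaking can occur along a neck.

This is the simplest case of Floer gluing: there is one critical point, it is
nondegenerate, and its stabilizer is trivial. We recall the standard conclusions,
which depend only on these properties; see \cite[Chapters~3--5]{Don} and
\cite[Chapters~13, 19, 20 and~24]{KM}. Let $Q$ be a manifold with cylindrical ends
modelled on $C$ and with $b_1^\ell=0$, and take a compactly supported
perturbation. Then finite energy solutions converge exponentially, their
linearizations are Fredholm, and their moduli space $\mathcal M(Q)$ modulo
$\mathcal G_0$ is compact. If a closed manifold is cut along copies of $C$ into
such pieces $Q_j$, then the indices add. If moreover all the $\mathcal M(Q_j)$ are
regular of dimension zero, then for long necks the closed moduli space is regular
and is identified with $\prod_j\mathcal M(Q_j)$. Under the gluing isomorphism of
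determinant lines the signs multiply, up to one overall sign.

Two of the pieces we need can be treated directly. Let $Q$ be $S^1\times D^3$, or
the complement of the two loops in $S^1\times L$. In both cases $Q$ has a metric of
positive scalar curvature with cylindrical ends as above. In the second case this
is the construction of Gromov--Lawson \cite{GL}, since loops have codimension
three. In both cases the determinant line has a flat $I$-invariant connection, and
$H^*(Q;\R_\ell)=0$. Use no perturbation. The Weitzenb\"ock formula shows that all
finite energy solutions are reducible, and $H^1(Q;\R_\ell)=0$ shows that there is
only one. At this solution the Dirac operator is invertible by the Lichnerowicz
formula, and $d^*\oplus d^+$ is invertible because the twisted cohomology
vanishes. Hence $\mathcal M(Q)$ is one regular point, of index zero.

Let $Z_i^\circ$ be the complement of the loop in $Z_i$. Since
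$Z_i=Z_i^\circ\cup(S^1\times D^3)$, the index on $Z_i^\circ$ is zero. As
$b_+^\ell>0$, a generic compactly supported perturbation makes
$\mathcal M(Z_i^\circ)$ a finite set of regular irreducible points. Gluing in
$S^1\times D^3$ shows that its signed count is $\pm\deg(Z_i,\s_i)$. Gluing
$Z_1^\circ$ and $Z_2^\circ$ to the complement of the loops in $S^1\times L$ now
gives $d(\s)=0$ and the formula.
\end{proof}

To compare different manifolds we extract a number from these invariants. For a
closed oriented $Z$, consider both orientations and all nonzero $\ell$ with
$b_1^\ell=0$ and $b_+^\ell\geq2$. Call $\s$ \emph{basic} if $d(\s)=0$ and
$\deg(Z,\s)\neq0$. Let $\delta(Z)$ be the largest divisibility, in
$H^2(\widetilde Z;\Z)/\mathrm{torsion}$, of a nonzero difference
$c_1(\s)-c_1(\s')$, where $\s,\s'$ are basic for the same $\ell$ and the same
orientation. Put $\delta(Z)=0$ if there is no such difference. There are finitely
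many choices of $\ell$. For each of them $c_1(\s)^2$ is fixed by $d(\s)=0$, so the
usual curvature estimates leave only finitely many classes $c_1(\s)$ with $\s$
basic. Thus $\delta(Z)$ is a finite diffeomorphism invariant.

\begin{prop}\label{prop:delta}
The orientation double cover $\widehat X_K$ has a basic real spin$^c$ structure,
and $\delta(\widehat X_K\# m\cpkk)\geq 4g$ for all $m\geq0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:YK}, the manifold $Z=\widehat X_K\# m\cpkk$ is the circle sum of
$S^1\times L$ with $Z_1=Y_K\# m\cpkk$ and $Z_2=\overline Y_K$. The class $\ell$ is
nonzero on the loops used. Both $Z_i$ have $b_1^\ell=0$ and $b_+^\ell=4h-2$, which
is even.

Blow up $\Omega_1$ and $\Omega_2$ at $m$ pairs of $\tau$-conjugate points, away
from $V_1\cup V_2$, the surfaces $D_i$, and the support of $\eta$. This gives real
symplectic forms on $\widetilde Z_1$ with the properties listed in
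Lemma~\ref{lem:forms}. On $\widetilde Z_2$ we use $\Omega_-$. By
Lemma~\ref{lem:taubes} and Proposition~\ref{prop:gluing}, we get two real spin$^c$
structures $\s,\s'$ on $Z$ with
\[
|\deg(Z,\s)|=|\deg(Z,\s')|=4 .
\]

The path in Lemma~\ref{lem:forms} identifies the canonical structures of $\Omega_1$
and $\Omega_2$ outside $V_1\cup V_2$. We glue using this identification, so that
$\s$ and $\s'$ agree outside $V_1\cup V_2$. Now
$H^2(V_i,\partial V_i)\cong H_2(V_i)\cong\Z$ is generated by the lift $T_i$ of
$S^1\times\mu$. Therefore
\[
c_1(\s)-c_1(\s')=n_1\PD[T_1]+n_2\PD[T_2]
\]
for some integers $n_1,n_2$. The surfaces $D_1,D_2$ lie in $\widetilde Z$, and
$D_i\cdot T_k$ is $\pm1$ for $i=k$ and zero otherwise. So
Lemma~\ref{lem:forms} gives $|n_1|=|n_2|=4g$, and the difference has divisibility
exactly $4g$ modulo torsion.
\end{proof}

\begin{prop}\label{prop:irreducible}
The manifold $X_K$ is irreducible.
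\end{prop}

\begin{proof}
Suppose that $X_K=X'\#X''$. The group $\pi_1(X_K)$ has nontrivial center, so it is
not a nontrivial free product. We may thus assume that $X''$ is simply connected,
and then $X'$ is nonorientable. We get
\[
\widehat X_K=\widehat X'\#R,\qquad R=X''\#\overline{X''},\qquad
b_2^+(R)=b_2(X'').
\]
By Freedman's theorem \cite{FQ} it suffices to show that $b_2(X'')=0$. Assume
otherwise, and let $\s$ be a basic structure on $\widehat X_K$.

The class $\ell$ vanishes on $R$, so over $R$ the real equations are the ordinary
Seiberg-Witten equations. Let $d_R$ be their expected dimension, and let $d'$ be
the expected dimension of the real moduli space of $\widehat X'$. The dimension
formulas give
\[
0=d(\s)=d'+d_R+1.
\]
Fix generic perturbations on the two summands and stretch the neck $S^3$, as in the
usual vanishing theorem for connected sums. Since $\s$ is basic, solutions exist
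for every neck length, and in the limit we get a solution on each summand.

As $b_2^+(R)>0$, the solution on $R$ is irreducible and regular, so $d_R\geq0$. If
$b_+^\ell(\widehat X')>0$, then $d'\geq0$ for the same reason. If
$b_+^\ell(\widehat X')=0$, we use that the orientation cover $\widehat X'$ has
signature zero. Equation~\eqref{eq:bplus} then gives $b_2^\ell(\widehat X')=0$. So
the anti-invariant class $c_1(\s)$ is torsion on the double cover of
$\widehat X'$, and $d'=0$. In either case $d(\s)\geq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ run through the torus knots $T_{2,2g+1}$ with $g\geq1$. By
Proposition~\ref{prop:homeo}, infinitely many of the $X_K$ are homeomorphic to one
another. They are nonorientable and have the stated fundamental group and Euler
characteristic by Lemma~\ref{lem:YK}. They are irreducible by
Proposition~\ref{prop:irreducible}.

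By Proposition~\ref{prop:delta}, the finite invariant $\delta(\widehat X_K)$ tends
to infinity with $g$. Pass to a subsequence $X(k)$ along which it is strictly
increasing. The orientation double covers $\widehat X(k)$ are then pairwise
non-diffeomorphic. A diffeomorphism between two of the $X(k)$ would lift to these
covers, so the $X(k)$ are pairwise non-diffeomorphic too.
\end{proof}

\section{Final remarks}
\label{sec:final}

Our first remark is about the choice of $N$. The proof used only that $\beta$ is a
free, orientation-preserving involution of $L$. Taking for $\beta$ the
multiplication by $e^{\pi\mathbf i/4}$ gives $\pi_1(N)=\Z/8\Z*_{\Z/4\Z}\Z/8\Z$.
Theorem~\ref{thm:main} then holds with fundamental group
$\Z/4\Z*_{\Z/2\Z}\Z/4\Z$.

The second remark is about finite fundamental groups, which we do not obtain. The
manifold supplying the torsion relation in Proposition~\ref{prop:gluing} is acyclic
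with coefficients in $\R_\ell$. Its Euler characteristic is therefore zero, and its
first Betti number is positive. This is the origin of the infinite cyclic subgroup
in our examples.

The exact orientation-reversing analogue of the theorem of \cite{BSSz} would begin
with a simply connected symplectic four-manifold that has an orientation-reversing
involution. Yasui \cite{Yasui} proved that a closed four-manifold with
$b_2^+\equiv b_2^-\equiv3\pmod4$ and without 1-handles is not symplectic for both
orientations. In that range of Betti numbers, such an example would thus be a
closed simply connected four-manifold every handle decomposition of which needs
1-handles. Whether one exists is an old open problem. It seems more promising to
ask whether a closed four-manifold with finite fundamental group can have
nontrivial \emph{real} Seiberg-Witten invariants for both orientations. By
Proposition~\ref{prop:delta}, this does happen for the group $\Z\times\Z/2\Z$.

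\end{document}
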